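# A short proof of Marion's theorem on elements of given order in simple algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d_u(G)$ be the least dimension of the centralizer of an element of order dividing $u$ in a simple algebraic group $G$. Lawther computed $d_u(G)$ for adjoint groups, and Marion computed it for all other isogeny types by a long case analysis. We give a short proof of Marion's theorem, in every characteristic and for every isogeny type. The excess of $d_u(G)$ over the adjoint value is twice the order of vanishing of a specialized character at a root of unity, and it can be read off from generators of the character ring.

## 1. Introduction

Let $G$ be a simple algebraic group of rank $\ell$ and Coxeter number $h$ over an algebraically closed field $K$ of characteristic $p\ge 0$. Let $G_{sc}$ and $G_{ad}$ be its simply connected and adjoint forms. For a positive integer $u$, put
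$$d_u(G)=\min\{\dim C_G(g): g\in G,\ g^u=1\},$$
and use the same notation for connected reductive groups. This is the codimension of the variety $\{g:g^u=1\}$, which is a finite union of conjugacy classes [G]. Write $h=zu+e$ with $0\le e<u$.

### Known results

Serre proved that, in characteristic $0$, the minimum for $G_{ad}$ is attained at a principal element [EKV, Theorem 1]. Lawther [L] computed $d_u(G_{ad})$ in every characteristic. Marion completed the picture as follows.

**Theorem A** (Marion [M, Theorems 4 and 5]). *We have $d_u(G_{sc})=d_u(G)=d_u(G_{ad})$, except when $p\ne2$, $u$ is even, and a row of the following table applies.*

| Type | Condition | $d_u(G_{sc})-d_u(G_{ad})$ |
|---|---|---|
| $A_\ell$ | $e=0$ and $z$ odd | $2$ |
| $B_\ell$ | (a) or (b) | $2$ |
| $C_\ell$ | none | $2\lceil z/2\rceil$ |
| $D_\ell$ | $u=2$ and $z\equiv1 \pmod 4$ | $4$ |
| $D_\ell$ | $u>2$, and (a) or (c) | $2$ |
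| $E_7$ | $u=2$ | $6$ |
| $E_7$ | $u\in\{6,10,14,18\}$ | $2$ |

*Here the conditions are:*

- (a) *$e=0$, and either $u\equiv2$ and $z\equiv u/2 \pmod 4$, or $u\equiv4\pmod 8$ and $z$ is odd;*
- (b) *$e=0$ and $u\equiv z\equiv2\pmod 4$;*
- (c) *$e=u-2$, $u\equiv2\pmod4$ and $z\equiv1\pmod 4$.*

*Moreover, $d_u(G)=d_u(G_{ad})$ if $G=\mathrm{SO}_{2\ell}$, or if $G=\mathrm{SL}_{\ell+1}/C$ with $C$ central of even order. We have $d_u(G)=d_u(G_{sc})$ if $G$ is a half-spin group, or if $G=\mathrm{SL}_{\ell+1}/C$ with $C$ central of odd order.*

The only proof I know of is the original one [M, §§4–7]. It treats $E_6$ and $E_7$ order by order and derives a lifting criterion in the Clifford algebra. It then obtains upper bounds for the classical groups from explicit elements in 35 cases. The matching lower bounds come from adapting the proofs in [L].

### What is new

Fix a maximal torus $T$, with root system $\Phi$, Weyl group $W$ and a choice of positive roots. Let $Q\subseteq Y\subseteq P$ be the **coroot**, **cocharacter** and **coweight** lattices. Thus $Y=Q$ for $G_{sc}$ and $Y=P$ for $G_{ad}$. Let $\rho\in P$ be half the sum of the positive coroots, so that $2\rho\in Q$ and $\langle\alpha,\rho\rangle$ is the height of $\alpha$. For $\lambda\in P$, put
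$$n_u(\lambda)=\#\{\alpha>0: u \text{ divides } \langle\alpha,\lambda\rangle\}.$$
This depends only on $\lambda$ modulo $uP$. Write $\mathbf 1(S)$ for $1$ if the statement $S$ holds, and for $0$ otherwise. We prove Theorem A in the following form.

**Theorem B.** *We have*
$$d_u(G)=\ell+2n_u(\rho)+2\delta,$$
*where $\delta=0$ if $p=2$, or $u$ is odd, or $\rho\in Y$. In all other cases $\rho\notin Q$, so $G$ has one of the following types, and $\delta$ is as shown.*

| Types with $\rho\notin Q$ | $\delta$ |
|---|---|
| $A_\ell$, $\ell$ odd | $\mathbf 1(h/u\text{ is an odd integer})$ |
| $B_\ell$, $\ell\equiv1,2\pmod 4$ | $\mathbf 1(u\text{ divides }h)$ |
| $C_\ell$ | $\lceil z/2\rceil$ |
| $D_\ell$, $\ell\equiv2,3\pmod 4$ | $\mathbf 1(h/u\text{ is an odd integer})+\mathbf 1(u\text{ divides }\ell)$ |
| $E_7$ | the number of multiples of $u$ among $10,14,18$ |

The new contribution is the proof. Two lemmas, both uniform in the root system, identify $\delta$ as the least order of vanishing in a space of $W$-invariants. One short calculation for each row then gives the upper and lower bounds together. No group elements have to be constructed, and the intermediate isogeny types are handled at the same time.

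Lemma 1 refines Serre's argument [EKV, §3] by keeping track of the class in $P/Q$; see also [NPP, §3]. In type $A$, the device of replacing irreducible characters by products of generators was used by Ito and Okada [IO, Theorem 3.5] to find greatest common divisors of specialized Schur functions.

### What is assumed

We use Weyl's character formula and textbook facts on root systems [B] and reductive groups [MT]. We also use one special case of Lawther's theorem.

> **(L)** [L, Theorem 1]. Let $H$ be a simple adjoint group and $q$ a prime power. Then $d_q(H)$ depends only on $q$ and the root system of $H$, and not on the characteristic.

We apply (L) only to unipotent elements, on which the isogeny type has no effect. It is not needed when $p\nmid u$. Marion's proof uses the same input, together with the rest of Lawther's theorem. No result of [M] is used here.

## 2. Counting roots with characters

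Let $\mathbb C[P]$ be the group algebra of $P$, with basis $x^\mu$ for $\mu\in P$. Let $\eta$ be the sum of the positive roots. Define a ring homomorphism
$$\mathbb C[P]\to\mathbb C[t,t^{-1}],\qquad f\mapsto\bar f,\qquad x^\mu\mapsto t^{\langle\eta,\mu\rangle}.$$
Let $\nu$ denote the order of vanishing of a Laurent polynomial at $t=\exp(\pi i/u)$, with $\nu(0)=\infty$. For $f\in\mathbb C[P]$, put $\nu(f)=\nu(\bar f)\ge0$. Then
$$\nu(fg)=\nu(f)+\nu(g),\qquad \nu(f+g)\ge\min(\nu(f),\nu(g)).$$
In particular, **the minimum of $\nu$ on a subspace equals its minimum on any spanning set.**

For $m\ge1$, put $[m]=t^m-t^{-m}$ and $\{m\}=t^m+t^{-m}=[2m]/[m]$. Then
$$\nu([m])=\mathbf 1(u\text{ divides }m),\qquad \nu(\{m\})=\mathbf 1(2m/u\text{ is an odd integer}).\tag{1}$$

**Lemma 1.** *Let $L$ be a lattice with $Q\subseteq L\subseteq P$. Let $M$ be the space of $W$-invariant linear combinations of the $x^\mu$ with $\mu\in\rho+L$. Then*
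$$\min_{\lambda\in L}n_u(\lambda)=n_u(\rho)+\min_{f\in M}\nu(f).$$

*Proof.* Put $A_\lambda=\sum_{w\in W}\operatorname{sgn}(w)\,x^{w\lambda}$. For dominant $\mu\in P$, let $\chi_\mu=A_{\mu+\rho}/A_\rho$ be the irreducible character of highest weight $\mu$ for the dual root system. These characters form a basis of $\mathbb C[P]^W$, and the exponents of $\chi_\mu$ lie in $\mu+Q$. So those with $\mu\in\rho+L$ span $M$.

Weyl's denominator formula for $\Phi$ gives
$$\bar A_\lambda=\sum_{w\in W}\operatorname{sgn}(w)\,t^{\langle w\eta,\lambda\rangle}=\prod_{\alpha>0}[\langle\alpha,\lambda\rangle]$$
for strictly dominant $\lambda$. We obtain the classical product formula
$$\bar\chi_\mu=\prod_{\alpha>0}\frac{[\langle\alpha,\mu+\rho\rangle]}{[\langle\alpha,\rho\rangle]}.\tag{2}$$
By (1), it follows that $\nu(\chi_\mu)=n_u(\mu+\rho)-n_u(\rho)$.

As $\mu$ runs over the dominant elements of $\rho+L$, the sum $\mu+\rho$ runs over the strictly dominant elements of $L$. Every element of $L$ becomes strictly dominant on adding a large multiple of $2u\rho\in L$, and this does not change $n_u$. Taking minima proves the lemma. ∎

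## 3. From the group to a lattice

**Lemma 2.** *Let $L/Y$ be the $p$-primary part of $P/Y$, with $L=Y$ if $p=0$. Then*
$$d_u(G)=\ell+2\min_{\lambda\in L}n_u(\lambda).$$

*Proof.* Write $u=qv$, with $q$ a power of $p$ and $p\nmid v$. If $p=0$, take $q=1$.

*Step 1: unipotent elements.* For a connected reductive group $H$ over $K$ with root system $\Psi$, we claim that
$$d_q(H)=\operatorname{rank}H+\min_{\phi\in\operatorname{Hom}(\mathbb Z\Psi,\,\mathbb Z/q)}\#\{\alpha\in\Psi:\phi(\alpha)=0\}.\tag{3}$$
This is clear if $q=1$, so let $q>1$. The map from $H$ to its adjoint group is bijective on unipotent elements, and preserves their orders and the dimensions of their classes. On passing to the adjoint group, both sides of (3) therefore drop by $\dim Z(H)$. So we may assume that $H$ is a product of simple adjoint groups.

By (L), we may now compute $d_q(H)$ in a characteristic not dividing $q$. There, every element of order dividing $q$ is conjugate into the maximal torus $\operatorname{Hom}(\mathbb Z\Psi,\mathbb G_m)$. The dimension of its centralizer is the rank plus the number of roots trivial on it. This proves (3).

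*Step 2: Jordan decomposition.* Fix $\xi\in K^\times$ of order $v$. The elements of $T$ of order dividing $v$ are the $\lambda(\xi)$ with $\lambda\in Y$. The group $H_\lambda=C_G(\lambda(\xi))^\circ$ is reductive of rank $\ell$, with root system
$$\Psi_\lambda=\{\alpha\in\Phi: v\text{ divides }\langle\alpha,\lambda\rangle\},$$
and it contains every unipotent element commuting with $\lambda(\xi)$ [MT, Theorem 14.2 and Proposition 14.7].

Up to conjugacy, the solutions of $g^u=1$ are therefore the products $g=\lambda(\xi)g'$ with $\lambda\in Y$, $g'\in H_\lambda$ and $(g')^q=1$. Since $\dim C_G(g)=\dim C_{H_\lambda}(g')$, we get
$$d_u(G)=\min_{\lambda\in Y}d_q(H_\lambda).\tag{4}$$

*Step 3: every homomorphism $\phi:\mathbb Z\Psi_\lambda\to\mathbb Z/q$ is given by pairing with some $\mu\in P$.* Replacing $\lambda$ by an element of $W\lambda+vQ$ changes $\Psi_\lambda$ only by an element of $W$. So we may assume that $\lambda/v$ lies in the closed fundamental alcove. That is, $\lambda$ is dominant and $\langle\theta,\lambda\rangle\le v$, where $\theta$ is the highest root.

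Let $J$ be the set of simple roots vanishing on $\lambda$. A positive root $\alpha\in\Psi_\lambda$ has $\langle\alpha,\lambda\rangle=0$ or $v$. In the first case $\alpha\in\mathbb ZJ$. In the second, $\langle\theta,\lambda\rangle=v$ and $\theta-\alpha\in\mathbb ZJ$, because $\theta-\alpha$ is a nonnegative combination of simple roots.

Choose $\mu\in P$ agreeing with $\phi$ modulo $q$ on $J$. If $\langle\theta,\lambda\rangle=v$, add a multiple of $\lambda$ to $\mu$ so that it also agrees with $\phi$ on $\theta$. This is possible because $v$ is prime to $q$, and it does not change the values on $J$. Now $\mu$ induces $\phi$.

*Step 4: conclusion.* A root $\alpha$ satisfies both $v\mid\langle\alpha,\lambda\rangle$ and $q\mid\langle\alpha,\mu\rangle$ exactly when $u\mid\langle\alpha,q\lambda+v\mu\rangle$. So (3), (4) and Step 3 give
$$d_u(G)=\ell+2\min_{\kappa\in qY+vP}n_u(\kappa).$$
Finally, $qY+vP=Y+vP=L+uP$. The first equality holds because $q$ and $v$ are coprime. The second holds because $v$ is invertible on the $p$-primary part of $P/Y$, while $q$ is invertible on its complement. As $n_u$ is constant on cosets of $uP$, the lemma follows. ∎

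## 4. Proof of Theorem B

Take $L$ as in Lemma 2 and $M$ as in Lemma 1. The two lemmas give
$$d_u(G)=\ell+2n_u(\rho)+2\delta,\qquad\text{where}\quad\delta=\min_{f\in M}\nu(f)\ge0.$$
If $p=2$, or $u$ is odd, or $\rho\in Y$, then $(u+1)\rho\in L$, because $2\rho\in Q$. Since $n_u((u+1)\rho)=n_u(\rho)$, we get $\delta=0$.

In the remaining cases **$u$ is even and $\rho\notin L$**. Every element of $\rho+L$ then has order $2$ modulo $L$, hence even order modulo $Q$. In particular, types $G_2$, $F_4$, $E_6$ and $E_8$ do not occur, since $|P/Q|$ is odd for them. Note also that $\nu([k])=0$ for odd $k$.

### Type $A_\ell$

Here $P=\mathbb Z^h/\mathbb Z(1,\dots,1)$, and the coordinate sum identifies $P/Q$ with $\mathbb Z/h$. The class of $\rho=(\ell,\dots,1,0)$ is $\ell h/2$. It is nonzero exactly when $\ell$ is odd, and then it equals $h/2$.

The ring $\mathbb C[P]^W$ is generated by the power sums $\psi_k=\sum_i x_i^k$ for $k\ge1$. The exponents of $\psi_k$ have class $k$, so $M$ is spanned by the monomials in the $\psi_k$ that it contains. Since $\eta=(h-1,h-3,\dots,1-h)$, we have
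$$\bar\psi_k=[kh]/[k].$$

If $u\nmid h$, then $\psi_1^{h/2}\in M$ has $\nu=0$, so $\delta=0$.

Suppose $h=zu$. Then $\nu(\psi_k)=\mathbf 1(u\nmid k)$. The element $\psi_{h/2}\in M$ shows that $\delta=0$ for even $z$, and that $\delta\le1$ for odd $z$. A monomial with $\nu=0$ has class divisible by $u$, so the order of its class divides $z$. For odd $z$, such a monomial cannot lie in $M$, and therefore $\delta=1$.

### Types $B_\ell$, $C_\ell$ and $D_\ell$

Call a vector of $\mathbb Z^\ell$ *even* or *odd* according to its coordinate sum. Call the vectors of $(\frac12+\mathbb Z)^\ell$ *half-integral*. In standard coordinates the data are as follows, with $\ell\ge4$ in type $D_\ell$.

| Type | $P$ | $Q$ | $\rho$ | $\eta$ |
|---|---|---|---|---|
| $B_\ell$ | $\mathbb Z^\ell$ | even vectors | $(\ell,\dots,2,1)$ | $(2\ell-1,\dots,3,1)$ |
| $C_\ell$ | $\mathbb Z^\ell\cup(\frac12+\mathbb Z)^\ell$ | $\mathbb Z^\ell$ | $(\ell-\frac12,\dots,\frac32,\frac12)$ | $(2\ell,\dots,4,2)$ |
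| $D_\ell$ | $\mathbb Z^\ell\cup(\frac12+\mathbb Z)^\ell$ | even vectors | $(\ell-1,\dots,1,0)$ | $(2\ell-2,\dots,2,0)$ |

These give the stated conditions for $\rho\notin Q$. Now put
$$\psi_k=\sum_i(x_i^k+x_i^{-k}),\qquad \sigma=\prod_i(x_i^{1/2}+x_i^{-1/2}).$$
If $f\in\mathbb C[P]$ is invariant under all signed permutations of the coordinates, then two facts hold.

**(I)** *If the exponents of $f$ are odd vectors, then $\nu(f)\ge\min_{k\text{ odd}}\nu(\psi_k)$.* Indeed, $f$ is a symmetric polynomial in the $x_i+x_i^{-1}$, hence a polynomial in the $\psi_k$. By parity, only monomials containing some $\psi_k$ with $k$ odd are needed.

**(II)** *If the exponents of $f$ are half-integral, then $\nu(f)\ge\nu(\sigma)$.* Indeed, $f$ is a linear combination of products $\prod_i(x_i^{m_i/2}+x_i^{-m_i/2})$ with all $m_i$ odd, and $\sigma$ divides each of these.

We will also use that, for odd $k$, $[m]$ divides $[km]$ and $\{m\}$ divides $\{km\}$.

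**Type $B_\ell$.** The coset $\rho+L$ consists of the odd vectors, so $\psi_1\in M$. We have $\bar\psi_k=[kh]/[k]$, so $\nu(\psi_k)\ge\nu(\psi_1)$ for odd $k$. By (I),
$$\delta=\nu(\psi_1)=\mathbf 1(u\text{ divides }h).$$

**Type $C_\ell$.** The coset $\rho+L$ consists of the half-integral vectors, so $\sigma\in M$. By (II), $\delta=\nu(\sigma)$. Since $\bar\sigma=\{1\}\{2\}\cdots\{\ell\}$, formula (1) shows that $\delta$ counts the positive odd $j$ with $ju\le2\ell=h$. Thus
$$\delta=\lceil z/2\rceil.$$

**Type $D_\ell$.** The coset $\rho+L$ contains all odd vectors and no even ones, so $\psi_1\in M$. We have
$$\bar\psi_k=\frac{[k\ell]\,\{k(\ell-1)\}}{[k]},$$
so again $\nu(\psi_k)\ge\nu(\psi_1)$ for odd $k$.

If $\ell\equiv3\pmod4$, then $P/Q$ is cyclic of order $4$. This forces $L=Q$, so $\rho+L$ has no half-integral vectors. If $\ell\equiv2\pmod4$, then $\bar\sigma=2\{1\}\cdots\{\ell-1\}$ is divisible by
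$$\{\ell/2\}\{\ell-1\}=\frac{[\ell]\,\{\ell-1\}}{[\ell/2]}.$$
As $\ell/2$ is odd, this gives $\nu(\sigma)\ge\nu(\psi_1)$.

Given $f\in M$, average it with its image under $x_\ell\mapsto x_\ell^{-1}$. The average is invariant under all signed permutations. It has the same specialization as $f$, because the last coordinate of $\eta$ is $0$. Applying (I) to its odd part, and (II) to its half-integral part if there is one, gives $\nu(f)\ge\nu(\psi_1)$. Since $h=2(\ell-1)$, we conclude that
$$\delta=\nu(\psi_1)=\mathbf 1(h/u\text{ is an odd integer})+\mathbf 1(u\text{ divides }\ell).$$

### Type $E_7$

Here $|P/Q|=2$. In Bourbaki's numbering, the fundamental coweights outside $Q$ are $\omega_2$, $\omega_5$ and $\omega_7$. Thus $\rho=\sum_i\omega_i\notin Q$, and $L=Q$.

The fundamental characters generate $\mathbb C[P]^W$ [B, Ch. VI, §3.4]. So $M$ contains $\chi_{\omega_2}$, $\chi_{\omega_5}$ and $\chi_{\omega_7}$, and it is spanned by multiples of them. Hence $\delta$ is the least of their three orders of vanishing.

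In formula (2) for $\chi_{\omega_i}$, a root of height $m$ with $\alpha_i$-coefficient $j$ contributes $[m+j]/[m]$. The table below lists the heights of the roots with $j>0$, from [B, Plate VI]. An entry $a$–$b$ stands for one root of each height from $a$ to $b$.

| $i$ | $j=1$ | $j=2$ | $j=3$ |
|---|---|---|---|
| 7 | 1–9, 5–13, 9–17 | | |
| 2 | 1–13, 3–11, 4–10, 5–9, 7 | 11–17 | |
| 5 | 1–9, 2–8, 3–7, 3–7, 4–6, 5 | 7–13, 8–12, 9–11 | 13–17 |

The products telescope to
$$\bar\chi_{\omega_7}=\frac{[10][14][18]}{[1][5][9]},\qquad \bar\chi_{\omega_2}=\frac{[8][10][14][18][19]}{[1][3][4][5][7]},$$
$$\bar\chi_{\omega_5}=\frac{[6][12][13][14][18][19][20]}{[1][2][3]^2[4][5][9]}.$$
(As a check, letting $t\to1$ gives the dimensions $56$, $912$ and $27664$.)

The factors with odd argument have $\nu=0$. Also $[4]$ divides $[8]$, the product $[2][4]$ divides $[6][12]$, and $[10]$ divides $[20]$. So the least order is that of $\chi_{\omega_7}$, and
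$$\delta=\nu([10][14][18]).$$
By (1), this completes the proof of Theorem B. ∎

## 5. Deduction of Theorem A

Since $\rho\in P$, Theorem B gives $d_u(G_{ad})=\ell+2n_u(\rho)$. Hence $d_u(G)-d_u(G_{ad})=2\delta$. This vanishes for every isogeny type if $p=2$ or $u$ is odd, so assume $p\neq2$ and $u=2s$.

**Simply connected groups.** Here $Y=Q$, and we compare the two tables.

- In type $A_\ell$, the ratio $h/u$ is an odd integer exactly when $e=0$ and $z$ is odd. This already forces $\ell$ to be odd.
- In type $B_\ell$, the condition $u\mid h$ means $e=0$, and then $\ell=zs$. We have $zs\equiv1,2\pmod4$ exactly when (a) or (b) holds.
- In type $C_\ell$, the two statements are identical.
- In type $D_\ell$, the first indicator is $1$ exactly when $e=0$ and $z$ is odd. Then $\ell=zs+1$, and $\ell\equiv2,3\pmod4$ amounts to (a). The second indicator is $1$ exactly when $e=u-2$ and $z$ is odd. Then $\ell=(z+1)s$, and $\ell\equiv2,3\pmod4$ amounts to (c). For $u=2$, both (a) and (c) say that $z\equiv1\pmod4$. For $u>2$ they are mutually exclusive.
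- In type $E_7$, we get $\delta=3$ for $u=2$, $\delta=1$ for $u\in\{6,10,14,18\}$, and $\delta=0$ for all other even $u$.

**Other isogeny types.** By Theorem B,
$$d_u(G)=\begin{cases}d_u(G_{ad})&\text{if }\rho\in Y,\\ d_u(G_{sc})&\text{if }\rho\notin Y.\end{cases}$$
If $\rho\in Q$, the two values agree, so suppose $\rho\notin Q$.

- For $\mathrm{SL}_{\ell+1}/C$, the class of $\rho$ is the unique element of order $2$ in the cyclic group $P/Q$. It lies in the subgroup $Y/Q$, of order $|C|$, exactly when $|C|$ is even.
- For $\mathrm{SO}_{2\ell}$, we have $Y=\mathbb Z^\ell$, so $\rho\in Y$.
- For a half-spin group, we have $Y\cap\mathbb Z^\ell=Q$, so $\rho\notin Y$.

This proves Theorem A. ∎

## References

[B] N. Bourbaki, *Lie Groups and Lie Algebras, Chapters 4–6*, Springer, 2002.

[EKV] A. G. Elashvili, V. G. Kac and E. B. Vinberg, *On exceptional nilpotents in semisimple Lie algebras*, arXiv:0812.1571.

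[G] R. Guralnick, *Intersections of conjugacy classes and subgroups of algebraic groups*, Proc. Amer. Math. Soc. **135** (2007), 689–693.

[IO] Y. Ito and S. Okada, *On the existence of generalized parking spaces for complex reflection groups*, arXiv:1508.06846.

[L] R. Lawther, *Elements of specified order in simple algebraic groups*, Trans. Amer. Math. Soc. **357** (2005), 221–245.

[M] C. Marion, *Varieties of elements of given order in simple algebraic groups*, arXiv:1706.01653.

[MT] G. Malle and D. Testerman, *Linear Algebraic Groups and Finite Groups of Lie Type*, Cambridge University Press, 2011.

[NPP] S. Nadimpalli, S. Pattanayak and D. Prasad, *Character theory at a torsion element*, arXiv:2504.14684.
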